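\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pf}{\mathcal P_{\mathsf f}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Reach}{\operatorname{Reach}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Rationality of Algebraic Behaviours Is Decidable\\
Exactly for Preimage-Preserving Functors}
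\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finitary set functor $H$ gives rise to two kinds of finitely described
behaviour: the rational behaviours of finite coalgebras, and the algebraic
behaviours defined by recursive program schemes. For ordinary trees and
transition systems, deciding whether an algebraic behaviour is rational is
the regularity problem for pushdown systems. We settle this problem for
every $H$: it is decidable if and only if $H$ preserves non-empty
preimages. The same condition is equivalent to the existence of a computable
bound on the size of the smallest equivalent finite coalgebra. The positive
half rests on a representation theorem: a finitely generated set functor
preserves non-empty preimages if and only if, on non-empty sets, it is a
subfunctor of $\Pf(L\times\Pf(-)^k)$ for some finite $L$ and $k$. As
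instances, regularity of first-order grammars weighted in a commutative
monoid is decidable exactly when the monoid is zero-sum-free, and regularity
up to alternating bisimilarity is undecidable. The method also shows that
rationality of the series of a polynomial automaton is undecidable.
\end{abstract}

\section{Introduction}

In coalgebra, the type of a system is an endofunctor $H$ and its possible
behaviours form the final coalgebra. Finiteness conditions on systems single
out smaller domains. For a finitary set functor, the behaviours of finite
coalgebras form the \emph{rational fixpoint}~\cite{AMV06}. A larger domain is
obtained by allowing recursion with parameters, as in
\[
  A(x)=f\bigl(x,A(g(x))\bigr).
\]
For a signature, such \emph{recursive program schemes} define Courcelle's
algebraic trees~\cite{Cou83}. For a general functor they define the
context-free monad of Ad\'amek, Milius and Velebil~\cite{AMV11}, whose
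elements we call \emph{algebraic behaviours}. Milius, Pattinson and
Wi{\ss}mann~\cite{MPW} showed that algebraic trees, context-free languages and
algebraic power series are all instances of one construction, the
\emph{locally finite fixpoint}.

These constructions work uniformly in the system type. It is natural to ask
how far the classical algorithms do. We consider the problem that relates the
two domains: \emph{given a scheme, is its behaviour that of a finite system?}
For a signature this is decidable, by the regularity test for deterministic
pushdown automata of Stearns and Valiant~\cite{Ste67,Val75}. For labelled
transition systems it is the bisimulation finiteness problem for first-order
grammars, which was open for a long time until Jan\v car proved it
decidable~\cite{Jan20}.

Our main result (Theorem~\ref{thm:main}) gives the answer for all finitary set
functors:
\begin{quote}
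\emph{Rationality of algebraic behaviours is decidable if and only if $H$
preserves non-empty preimages.}
\end{quote}
Informally, the condition says that identifying two successors of a state
never makes a successor disappear. It holds for trees and for
nondeterministic and probabilistic branching. It fails in the presence of
cancellation, as in $x-x=0$, or absorption, as in $x\vee(x\wedge z)=x$.

For the positive half we prove a representation theorem
(Theorem~\ref{thm:embed}). Every finitely generated part of a
preimage-preserving functor embeds naturally into a functor with two layers of
finite nondeterminism. Thus one step of an $H$-coalgebra can be replaced by two
steps of an ordinary transition system, and Jan\v car's theorem applies.

For the negative half we show that \emph{any} failure of the condition yields
a term $g(x,y,z)$ in which $z$ is observable when $x\ne y$ and unobservable
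when $x=y$, for suitable arguments. With this guard a scheme can simulate
register machines with disequality tests. Its behaviour is then rational
precisely when a given counter machine is bounded
(Proposition~\ref{prop:reduction}).

\paragraph{Related Work}
We use the theorems of Jan\v car~\cite{Jan20} and
S\'enizergues~\cite{Sen05} on ordinary transition systems without reproving
them. G\"oller and Parys have determined the complexity of bisimulation
finiteness for pushdown systems with deterministic silent
moves~\cite{GP20,GP26}.

The closest precursor of our representation theorem is the reduction of
probabilistic to nondeterministic bisimilarity by Forejt, Jan\v car, Kiefer
and Worrell~\cite{FJKW12}. That reduction uses the order on probabilities,
which is not available for a general functor. Our construction can be read as
an instance of Defender's forcing~\cite{JS08}. The connection between
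preimages and naturality of supports is known; see Gumm~\cite{Gum05}.

The budget argument in Section~\ref{sec:machines} comes from the undecidability
of boundedness for reset nets and lossy counter machines~\cite{DFS98,May03}.
Benedikt, Duff, Sharad and Worrell~\cite{BDSW17} used a simulation of such
machines by polynomial automata to obtain a lower bound for zeroness, and we
adapt that idea in Section~\ref{sec:poly}.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} introduces supports, behaviours and the rationality
problem. Section~\ref{sec:pos} treats functors that preserve preimages, and
Section~\ref{sec:neg} treats all others and concludes with the main theorem.
Section~\ref{sec:inst} presents instances, and Section~\ref{sec:con} lists
questions that we do not settle.

\section{Preliminaries and Notation}\label{sec:prelim}

\begin{assumption}
Throughout, $H\colon\Set\to\Set$ is a finitary functor. We apply $H$ to
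non-empty sets only. Accordingly, natural transformations are only required to
have components at non-empty sets.
\end{assumption}

An injection with non-empty domain splits, so $H$ preserves it. For
$\emptyset\ne Y\subseteq X$ we therefore regard $HY$ as a subset of $HX$. We say
that $H$ \emph{preserves non-empty preimages} if
\[
  (Hf)^{-1}[HB]=H(f^{-1}[B])
\]
for all $f\colon X\to Y$ and $B\subseteq Y$ with $f^{-1}[B]\neq\emptyset$.

\begin{notation}
We write $\Pf$ for the finite powerset functor and $[k]$ for $\{1,\dots,k\}$. An
element $h\in H[k]$, where $k\ge1$, is called a $k$-ary \emph{operation}. For a
tuple $\vec x\colon[k]\to X$ we put
$h(x_1,\dots,x_k)=H\vec x\,(h)\in HX$. Since $H$ is finitary, every element of
$HX$ has this form.
\end{notation}

\subsection{Supports}

The facts in this subsection are standard. We include proofs in order to fix
the conventions concerning the empty set.

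\begin{definition}
Let $i\colon X\to X+1$ be the coproduct injection. For $x\in X$, let
$j_x\colon X\to X+1$ send $x$ to the new point and agree with $i$ elsewhere. The
\emph{support} of $u\in HX$ is
\[
  \supp u=\{x\in X\mid Hi(u)\ne Hj_x(u)\}.
\]
\end{definition}

\begin{lemma}\label{lem:supp}
Let $u\in HX$ and $f,g\colon X\to Y$. Then $\supp u$ is finite, and the
following hold.
\begin{enumerate}
\item If $f$ and $g$ agree on $\supp u$, then $Hf(u)=Hg(u)$.
\item $\supp Hf(u)\subseteq f[\supp u]$, with equality if $f$ is injective on
$\supp u$.
\item For $\emptyset\ne Z\subseteq X$, we have $u\in HZ$ iff
$\supp u\subseteq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in HZ$, then maps that agree on $Z$ act alike on $u$. In particular
$\supp u\subseteq Z$. Since $Z$ can be chosen finite, $\supp u$ is finite.

(1) Suppose first that $f$ and $g$ differ only at one point
$x\notin\supp u$. Extend $f$ to $f'\colon X+1\to Y$ by sending the new point to
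$g(x)$. Then $f=f'\cdot i$ and $g=f'\cdot j_x$, so $Hf(u)=Hg(u)$. In general,
take a finite $Z$ with $u\in HZ$. Change $f$ into $g$ one point at a time on
$Z\setminus\supp u$, and then all at once outside $Z$.

(2) If $y\notin f[\supp u]$, then $i\cdot f$ and $j_y\cdot f$ agree on
$\supp u$, so $y\notin\supp Hf(u)$ by~(1). If $f$ is injective on $\supp u$,
choose $r\colon Y\to X$ such that $r\cdot f$ is the identity on $\supp u$. Then
$u=Hr(Hf(u))$ by~(1). Hence $|\supp u|\le|\supp Hf(u)|$, which forces equality.

(3) One direction was noted above. For the other, apply (1) to the identity
and a retraction of $X$ onto $Z$.
\end{proof}

\begin{lemma}\label{lem:natural}
The functor $H$ preserves non-empty preimages iff
\begin{equation}\label{eq:nat}
  \supp Hf(u)=f[\supp u]\qquad\text{for all $f\colon X\to Y$ and $u\in HX$.}
\end{equation}
\end{lemma}

\begin{proof}
($\Leftarrow$) By Lemma~\ref{lem:supp}(3) and~\eqref{eq:nat}, both
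$Hf(u)\in HB$ and $u\in H(f^{-1}[B])$ are equivalent to
$f[\supp u]\subseteq B$.

($\Rightarrow$) Suppose that $x\in\supp u$ and $f(x)\notin\supp Hf(u)$. Replace
$f$ by $f+1\colon X+1\to Y+1$. By Lemma~\ref{lem:supp}(2) this changes neither
support. Put $B=(Y+1)\setminus\{f(x)\}$. The preimage of $B$ is non-empty and
omits $x$. So $Hf(u)\in HB$, whereas $u\notin H(f^{-1}[B])$.
\end{proof}

\subsection{Rational Behaviours}

Fix a countably infinite set $V$ of \emph{variables}, which serve as terminal
states with distinct observations. Let $T$ be the final coalgebra for
$H(-)+V$. Its structure map is bijective, and we use it to identify $T$ with
$HT+V$. The elements of $T$ are called \emph{behaviours}. A behaviour is
\emph{rational} if it is the image of a state of a finite coalgebra under the
unique homomorphism into $T$.

The \emph{successors} of $b\in HT$ are the elements of $\supp b$. Variables have
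no successors. We write $\Reach(b)$ for the least set that contains $b$ and is
closed under successors.

\begin{lemma}\label{lem:reach}
A behaviour $b$ is rational iff $\Reach(b)$ is finite. In that case
$|\Reach(b)|$ is the least size of a coalgebra having a state with
behaviour~$b$.
\end{lemma}

\begin{proof}
The image of any coalgebra in $T$ is closed under successors, by
Lemma~\ref{lem:supp}(2). Conversely, $\Reach(b)$ carries a subcoalgebra of $T$,
by Lemma~\ref{lem:supp}(3).
\end{proof}

\subsection{Algebraic Behaviours}

A \emph{scheme} for $H$ consists of a finite ranked set of nonterminals and one
equation
\begin{equation}\label{eq:rule}
  A(x_1,\dots,x_n)=h(t_1,\dots,t_k)
\end{equation}
for each nonterminal $A$. Here $h$ is an operation, and the $t_i$ are finite
terms built from nonterminals and the formal parameters $x_1,\dots,x_n$. The
finite terms built from nonterminals and elements of $V$ form a coalgebra for
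$H(-)+V$, with structure
\[
  \gamma(v)=v,\qquad
  \gamma(A(\vec s))=h\bigl(t_1[\vec s/\vec x],\dots,t_k[\vec s/\vec x]\bigr).
\]
We write $\sem t\in T$ for the behaviour of a term $t$, and call such behaviours
\emph{algebraic}. We shall only need this concrete description of them.

\begin{remark}\label{rem:sugar}
Two abbreviations are convenient. An operation $h$ may be used inside the
terms $t_i$, where it stands for a nonterminal $P$ with the equation
$P(\vec x)=h(\vec x)$. Also, finitely many fixed elements of $V$ may be used in
the equations. They stand for additional parameters that are passed on
unchanged in every call.
\end{remark}

By adding dummy arguments, we may assume that all operations of a scheme have
the same arity $k$. The \emph{table} of the scheme is the finite list of all
equations $h(\vec c)=h'(\vec d)$ that hold in $H[k+1]$, where $h$ and $h'$
occur in the scheme and $\vec c,\vec d\in[k+1]^k$.

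\begin{definition}
An instance of the \emph{rationality problem for $H$} consists of a scheme for
$H$, its table, and a term $t_0$. The question is whether $\sem{t_0}$ is
rational.
\end{definition}

Including the table makes the problem meaningful without any computability
assumption on $H$. An algorithm may assume that the table is correct. For the
usual functors the table can be computed and may be left out. Our
undecidability proof uses a single fixed operation, so it does not depend on
this convention.

\section{Functors Preserving Preimages}\label{sec:pos}

\subsection{A Representation Theorem}

For a finite non-empty set $\Sigma\subseteq H[k]$ of operations, put
\[
  H_\Sigma X=\{h(\vec x)\mid h\in\Sigma,\ \vec x\in X^k\}\subseteq HX.
\]
These are the finitely generated subfunctors of $H$, and $H$ is their directed
union.

An element $u\in H_\Sigma X$ is determined by the values $H\chi(u)$ for all
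colourings $\chi\colon X\to[k]$. One would like to represent $u$ by the set of
all colourings of its support, each labelled by its value. This is not natural
in $X$, because a map may identify two points of different colours. We repair
it by admitting overlapping colour classes and giving these \emph{every} label.

\begin{definition}\label{def:E}
Let $L=H_\Sigma[k]$, which is a finite set, and let
\[
  KX=\Pf\bigl(L\times(\Pf X)^k\bigr).
\]
For $u\in H_\Sigma X$, let $E_X(u)\in KX$ be the set of all tuples
$(\lambda,S_1,\dots,S_k)$ such that
\begin{enumerate}
\item $S_1\cup\dots\cup S_k=\supp u$, and
\item if $S_1,\dots,S_k$ are pairwise disjoint, then $\lambda=H\chi(u)$, where
$\chi\colon X\to[k]$ is any map that sends the elements of each $S_c$ to $c$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:supp}(1), the choice of $\chi$ in~(2) does not matter.

\begin{theorem}\label{thm:embed}
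The functor $H$ preserves non-empty preimages iff every $H_\Sigma$ admits a
natural transformation with injective components into a functor of the form
$\Pf(L\times\Pf(-)^k)$ with $L$ and $k$ finite. In that case $E$ is such a
transformation.
\end{theorem}

\begin{proof}
($\Rightarrow$) We first prove that $E$ is natural. Let $f\colon X\to Y$,
$u\in H_\Sigma X$ and $u'=Hf(u)$. By Lemma~\ref{lem:natural} we have
$\supp u'=f[\supp u]$. We must show that
\[
  E_Y(u')=\{(\lambda,f[S_1],\dots,f[S_k])\mid
           (\lambda,S_1,\dots,S_k)\in E_X(u)\}.
\]

Let $(\lambda,\vec S)\in E_X(u)$. The union of the sets $f[S_c]$ is $\supp u'$.
Suppose that they are pairwise disjoint, and let $\chi'\colon Y\to[k]$ send
$f[S_c]$ to $c$. Then the $S_c$ are pairwise disjoint, and $\chi'\cdot f$ sends
$S_c$ to $c$. Hence $\lambda=H(\chi'\cdot f)(u)=H\chi'(u')$, as required.

Conversely, let $(\lambda,S_1',\dots,S_k')\in E_Y(u')$, and put
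$S_c=\supp u\cap f^{-1}[S_c']$. Since $f$ maps $\supp u$ onto $\supp u'$, the
union of the $S_c$ is $\supp u$, and
\[
  f[S_c]=S_c',\qquad f[S_c\cap S_d]=S_c'\cap S_d'.
\]
So if the $S_c$ are pairwise disjoint, then so are the $S_c'$. With $\chi'$ as
before, we then have $\lambda=H\chi'(u')=H(\chi'\cdot f)(u)$. Thus
$(\lambda,\vec S)\in E_X(u)$.

For injectivity, suppose that $E_X(u)=E_X(w)$. The set $S=\supp u$ has at most
$k$ elements, so some $\chi\colon X\to[k]$ is injective on it. Put
$S_c=S\cap\chi^{-1}(c)$. The tuple $(H\chi(u),\vec S)$ lies in $E_X(u)$, hence
in $E_X(w)$. Therefore $\supp w=S$ and $H\chi(w)=H\chi(u)$. Choose
$r\colon[k]\to X$ such that $r\cdot\chi$ is the identity on $S$. By
Lemma~\ref{lem:supp}(1),
\[
  u=H(r\cdot\chi)(u)=H(r\cdot\chi)(w)=w.
\]

($\Leftarrow$) By the definition of supports, a natural transformation with
injective components preserves them. The support of an element of
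$\Pf(L\times(\Pf X)^k)$ is the set of points of $X$ that occur in it, so this
functor satisfies~\eqref{eq:nat}. Every element of $HX$ lies in some
$H_\Sigma X$. Hence $H$ satisfies~\eqref{eq:nat} too.
\end{proof}

\subsection{Translation into First-Order Grammars}

A \emph{first-order grammar} consists of a finite ranked set of nonterminals
and finitely many rules $A(x_1,\dots,x_n)\xrightarrow{a}t$, where $a$ is an
action and $t$ is a finite term over the nonterminals and $x_1,\dots,x_n$. It
defines a labelled transition system on closed terms, whose transitions are
the instances $A(\vec s)\xrightarrow{a}t[\vec s/\vec x]$ of the rules. A closed
term is \emph{bisimulation finite} if it is bisimilar to a state of a finite
labelled transition system. Equivalently, the terms reachable from it fall
into finitely many bisimilarity classes. We use the following known results.

\begin{theorem}\label{thm:known}
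For first-order grammars, it is decidable
\begin{enumerate}
\item whether two closed terms are bisimilar
\textup{(S\'enizergues~\cite{Sen05}; see~\cite{Jan14} for this formulation)};
\item whether a closed term is bisimulation finite
\textup{(Jan\v car~\cite{Jan20})}.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:translate}
Let $H$ preserve non-empty preimages. From an instance of the rationality
problem, one can compute a first-order grammar in which $t_0$ is a closed term,
such that $t_0$ is bisimulation finite iff $\sem{t_0}$ is rational. Moreover, at
least $|\Reach(\sem{t_0})|$ bisimilarity classes are reachable from $t_0$.
\end{proposition}

\begin{proof}
(1) \emph{The grammar.} Let $\Sigma\subseteq H[k]$ contain the operations of the
scheme. The table determines the set $L$ and the supports of these operations.
So we can compute $E_{[k]}(h)$ for each $h\in\Sigma$.

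Let $V_0\subseteq V$ be a finite non-empty set containing the variables of
$t_0$. The set of actions is the disjoint union $L+[k]+V_0$. Each $v\in V_0$
becomes a nullary nonterminal with the rule $v\xrightarrow{v}v$. For each
equation~\eqref{eq:rule} and each $e=(\lambda,S_1,\dots,S_k)\in E_{[k]}(h)$, we
add a nonterminal $A_e$ and the rules
\[
  A(\vec x)\xrightarrow{\lambda}A_e(\vec x),\qquad
  A_e(\vec x)\xrightarrow{c}t_i\quad(c\in[k],\ i\in S_c).
\]

Let $X$ be the set of terms over $V_0$ and the nonterminals of the scheme. It
is a coalgebra under $\gamma$. Call the terms $A_e(\vec s)$ with arguments in
$X$ \emph{auxiliary}. For such a term $p$, let $p_c\subseteq X$ be its set of
$c$-successors. Naturality of $E$ gives, for each non-variable $s\in X$,
\begin{equation}\label{eq:twostep}
  E_X(\gamma s)=\{(\lambda,p_1,\dots,p_k)\mid s\xrightarrow{\lambda}p\}.
\end{equation}

(2) \emph{Terms $s,s'\in X$ are bisimilar iff $\sem s=\sem{s'}$.} Let $R$ be an
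equivalence relation on $X$, with quotient map $q$. Say that auxiliary terms
$p$ and $p'$ are \emph{$R$-matched} if $q[p_c]=q[p'_c]$ for all $c$. Since $E$
is natural and injective, \eqref{eq:twostep} shows that for non-variables $s$
and $s'$ the following are equivalent:
\begin{itemize}
\item[(a)] $Hq(\gamma s)=Hq(\gamma s')$;
\item[(b)] for every transition $s\xrightarrow{\lambda}p$ there is a transition
$s'\xrightarrow{\lambda}p'$ such that $p$ and $p'$ are $R$-matched, and vice
versa.
\end{itemize}

First let $R$ be the kernel of $\sem-$. Then $\sem-=m\cdot q$ with $m$
injective, and $Hm$ is injective too. So (a) holds for all $R$-related
non-variables, while a variable is related only to itself. By~(b), the union of
$R$ with the $R$-matched pairs is a bisimulation.

Conversely, let $R$ be bisimilarity on $X$. Again a variable is related only to
itself. Bisimilar auxiliary terms are $R$-matched, so related non-variables
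satisfy (b), and hence (a). Thus $X/R$ carries a coalgebra structure for which
$q$ is a homomorphism. By finality, $\sem-$ factors through $q$.

(3) \emph{Reachable classes.} Let $s\in X$ be a non-variable. The set
$E_X(\gamma s)$ is non-empty. So by~\eqref{eq:twostep} and
Definition~\ref{def:E}(1), the terms reachable from $s$ in two steps are
exactly the elements of $\supp\gamma s$. By~\eqref{eq:nat}, their behaviours
are exactly the successors of $\sem s$.

Consequently $\sem-$ maps the terms of $X$ that are reachable from $t_0$ onto
$\Reach(\sem{t_0})$. By~(2), these terms form exactly $|\Reach(\sem{t_0})|$
bisimilarity classes. If this number is finite, say $n$, then the reachable
auxiliary terms form at most $2^{kn}$ classes. Lemma~\ref{lem:reach} completes
the proof.
\end{proof}

\begin{theorem}\label{thm:pos}
If $H$ preserves non-empty preimages, then its rationality problem is
decidable. Moreover, there is a computable function $\beta$, independent of
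$H$, such that $|\Reach(\sem{t_0})|\le\beta(n)$ for every positive instance of
size $n$.
\end{theorem}

\begin{proof}
Decidability follows from Proposition~\ref{prop:translate} and
Theorem~\ref{thm:known}(2).

The size of the grammar and term produced by the translation is bounded by a
computable function of $n$. Up to renaming, there are finitely many grammars
and closed terms within this bound. Select the bisimulation finite ones by
Theorem~\ref{thm:known}(2). For each of them, enumerate pointed finite
transition systems until Theorem~\ref{thm:known}(1) reports a bisimilar one.
Let $\beta(n)$ be the largest number of states found.
\end{proof}

\section{Functors Not Preserving Preimages}\label{sec:neg}

\subsection{Cancellation and Absorption}

We first show that there are just two ways in which preservation of preimages
can fail.

\begin{lemma}\label{lem:cancel}
Suppose that $H$ does not preserve non-empty preimages. Then there are $k\ge2$
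and $h\in H[k]$ with $\supp h=[k]$ such that one of the following identities
holds for all values of its arguments:
\begin{align}
  h(x,x,z_3,\dots,z_k)&=h(x',x',z_3,\dots,z_k),\tag{C}\label{eq:C}\\
  h(x,x,z_3,z_4,\dots,z_k)&=h(x,x,z_3',z_4,\dots,z_k),
  \quad\text{where $k\ge3$.}\tag{A}\label{eq:A}
\end{align}
\end{lemma}

\begin{proof}
Choose a counterexample $(u,f)$ to~\eqref{eq:nat} for which $k=|\supp u|$ is
least. By Lemma~\ref{lem:supp}(2), $f$ is not injective on $\supp u$, so
$k\ge2$. By Lemma~\ref{lem:supp}(2) and~(3), we may restrict to the support and
rename its elements. Thus we may assume that $u=h\in H[k]$, that
$\supp h=[k]$, and that $f(1)=f(2)$.

Write $f=f'\cdot e$, where $e\colon[k]\to\{2,\dots,k\}$ sends $1$ to $2$ and
fixes the other points. By minimality of $k$,
\[
  \supp Hf(h)=f'[\supp He(h)].
\]
Since $(h,f)$ is a counterexample, $\supp He(h)$ must omit an element of
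$\{2,\dots,k\}$. If it omits $2$, then Lemma~\ref{lem:supp}(1)
gives~\eqref{eq:C}. Otherwise we may renumber so that it omits $3$, and the same
lemma gives~\eqref{eq:A}.
\end{proof}

\begin{example}
The operation $x_1-x_2$ of the free abelian group functor
satisfies~\eqref{eq:C}. The operation $x_1\vee(x_2\wedge x_3)$ of the free
distributive lattice functor satisfies~\eqref{eq:A}.
\end{example}

\subsection{Disequality Machines}\label{sec:machines}

A \emph{disequality machine} has registers $r_1,\dots,r_n$ holding natural
numbers, a finite set $Q$ of control states, and an initial state $q_0$. Each
control state carries one instruction, of one of three kinds:
\begin{itemize}
\item an \emph{assignment} $r_i:=0$, $r_i:=r_j$ or $r_i:=r_j+1$, followed by a
jump to a state $q'$;
\item a nondeterministic \emph{choice} between two distinct states $q'$ and
$q''$;
\item a \emph{test} $r_i\ne r_j$, which leads to a state $q'$ if it succeeds and
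blocks the machine otherwise.
\end{itemize}
Runs start in $q_0$ with all registers zero.

By a \emph{counter machine} we mean a deterministic machine with two counters,
initially zero. Its instructions are increments, conditional decrements with a
zero branch, and halt. Its \emph{space} is the supremum of the sum of the
counters along its run, and it is \emph{bounded} if its space is finite.

Boundedness is undecidable. Indeed, an unbounded machine does not halt, and a
bounded one can be simulated until it halts or repeats a configuration, so a
test for boundedness would solve the halting problem~\cite{Min67}. It follows
that the space of a bounded machine is not bounded by any computable function
of the machine.

The next lemma adapts the budget construction of~\cite{DFS98,May03}.

\begin{lemma}\label{lem:budget}
From a counter machine $M$ one can compute a disequality machine $N$ with the
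following properties.
\begin{enumerate}
\item If $M$ has finite space $B$, then no register of $N$ ever exceeds $B+1$.
\item If $M$ has space at least $m\ge1$, then some run of $N$ passes a test in
which one operand has value $m$.
\item If $M$ is unbounded, then $N$ has an infinite run along which the sum of
the registers tends to infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
The registers of $N$ are the two counters $c_1,c_2$, a budget $b$, and an
auxiliary register $y$. For distinct $r,r'\in\{b,c_1,c_2\}$, let
$\mathrm{move}(r,r')$ be the following subprogram:
\[
\begin{array}{ll}
       & y:=0;\\
\ell\colon & \text{test } y\ne r;\\
       & \text{choose between }(y:=y+1;\ \text{go to }\ell)
         \text{ and }(r:=y;\ r':=r'+1;\ \text{exit}).
\end{array}
\]
We have $y\le r$ whenever $\ell$ is reached, and hence $y<r$ after the test. So
a completed execution replaces $r$ by a strictly smaller number and increments
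$r'$, and every smaller number can be chosen.

The machine $N$ works in rounds, each consisting of three phases.

\emph{Start.} Execute $c_1:=0$, $c_2:=0$ and $b:=b+1$.

\emph{Simulation.} Follow the program of $M$ from its initial state. An
increment of $c_i$ is executed as $\mathrm{move}(b,c_i)$. At a conditional
decrement of $c_i$, either execute $\mathrm{move}(c_i,b)$ and take the non-zero
branch, or execute $c_i:=0$ and take the zero branch. This phase may be ended
before any instruction of $M$, and it must be ended at halt.

\emph{Collection.} Execute $b:=0$. Then execute $\mathrm{move}(c_1,b)$ and
$\mathrm{move}(c_2,b)$ any number of times, and begin the next round.

(1) Let $s=b+c_1+c_2$, and let $s_0$ be its value at the beginning of a
simulation phase. During this phase and the following collection, $s$ never
exceeds $s_0$, and $s$ does not increase across any simulated instruction or
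completed move.

Consider the end of the simulation phase. If $s=s_0$, then every move has
decreased its source by exactly one, and every zero branch was taken with the
counter at zero. So the simulation was faithful, and $c_1+c_2\le B$. Otherwise
$c_1+c_2\le s\le s_0-1$. In either case, the next simulation phase begins with
$s\le\max(B+1,s_0)$. The first one begins with $s=1$. By induction, $b$, $c_1$
and $c_2$ never exceed $B+1$, and therefore neither does~$y$.

(2) and (3). Suppose that a simulation phase begins with $b=m\ge1$ and that
$M$ has space at least $m$. Then $N$ can simulate $M$ faithfully up to the first
moment at which $c_1+c_2=m$. The first increment in this simulation passes the
test $y\ne b$ with $b=m$. Next $N$ can collect both counters without loss, so
that the following simulation phase begins with $b=m+1$. Throughout these
steps we have $s\ge m-1$. Both claims follow by concatenating such rounds for
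$m=1,2,\dots$.
\end{proof}

\subsection{Simulation by a Scheme}

\begin{proposition}\label{prop:reduction}
Suppose that $H$ does not preserve non-empty preimages, and fix $h$ as in
Lemma~\ref{lem:cancel}. From a counter machine $M$ one can compute a scheme
whose only operation is $h$, and a term $t_0$, such that:
\begin{enumerate}
\item if $M$ is bounded, then $\sem{t_0}$ is rational;
\item if $M$ has space at least $m$, then $|\Reach(\sem{t_0})|>m$.
\end{enumerate}
In particular, $\sem{t_0}$ is rational iff $M$ is bounded.
\end{proposition}

\begin{proof}
Let $N$ be the machine of Lemma~\ref{lem:budget}. Choose pairwise distinct
variables $v_1,\dots,v_k$ and $w_q$ ($q\in Q$) in $V$. For terms and behaviours
alike, we define pairs and numerals by
\[
  \pair{x,y}=h(x,y,v_3,\dots,v_k),\qquad
  \overline0=v_1,\qquad
  \overline{m+1}=\pair{\overline m,v_2},
\]
and the \emph{guard} by
\[
  g(x,y,z)=
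  \begin{cases}
    \pair{\pair{x,z},\pair{y,z}} & \text{if $h$ satisfies~\eqref{eq:C},}\\
    h(x,y,z,v_4,\dots,v_k)       & \text{otherwise.}
  \end{cases}
\]
In the second case $h$ satisfies~\eqref{eq:A}. So in both cases
\begin{equation}\label{eq:blocked}
  g(x,x,z)=\pair{x,x}\qquad\text{for all $x,z\in T$.}
\end{equation}

\emph{The scheme.} We use the abbreviations of Remark~\ref{rem:sugar}. For each
control state $q$ there is a nonterminal $A_q$, with one parameter per register
and with the equation
\[
  A_q(\vec x)=\pair{t_q,w_q}.
\]
The term $t_q$ depends on the instruction at $q$.
\begin{itemize}
\item For an assignment $r_i:=0$, $r_i:=r_j$ or $r_i:=r_j+1$ leading to $q'$, put
$t_q=A_{q'}(\vec x\,')$. Here $\vec x\,'$ is obtained from $\vec x$ by replacing
the $i$-th entry with $v_1$, $x_j$ or $\pair{x_j,v_2}$, respectively.
\item For a choice between $q'$ and $q''$, put
$t_q=\pair{A_{q'}(\vec x),A_{q''}(\vec x)}$.
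\item For a test $r_i\ne r_j$ leading to $q'$, put
$t_q=g(x_i,x_j,A_{q'}(\vec x))$.
\end{itemize}
Let $t_0=A_{q_0}(\overline0,\dots,\overline0)$.

For a configuration $\kappa=(q,m_1,\dots,m_n)$, let $S_\kappa$ and $U_\kappa$ be
the behaviours of $A_q(\vec x)$ and $t_q$, respectively, with each $x_i$
replaced by $\overline{m_i}$. Then $S_\kappa=\pair{U_\kappa,w_q}$, and
$U_\kappa$ is not a variable.

We have to check that successors disappear only at failed tests. Since
$\supp h=[k]$, Lemma~\ref{lem:supp}(2) gives the following rule.
\begin{itemize}
\item[($*$)] Every successor of $h(b_1,\dots,b_k)$ is among $b_1,\dots,b_k$. If
these are pairwise distinct, then all of them are successors.
\end{itemize}

\emph{Numerals.} No numeral equals one of $v_2,\dots,v_k$. So by~($*$), the
successors of $\overline{m+1}$ are exactly $\overline m,v_2,\dots,v_k$. The
longest chain of successors starting from $\overline m$ therefore has length
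$m$. Hence the numerals are pairwise distinct behaviours, and
$\Reach(\overline m)$ contains $\overline0,\dots,\overline m$.

\emph{Configurations.} By~($*$), the successors of $S_\kappa$ are exactly
$U_\kappa,w_q,v_3,\dots,v_k$, where $q$ is the control state of $\kappa$. Thus
$S_\kappa$ is neither a variable nor a numeral, and it determines $q$.

\emph{Steps.} We claim that if $N$ can step from $\kappa$ to $\kappa'$, then
$S_{\kappa'}\in\Reach(S_\kappa)$. If the step passes a test $r_i\ne r_j$, we
claim in addition that $\overline{m_i},\overline{m_j}\in\Reach(S_\kappa)$. Since
$U_\kappa$ is a successor of $S_\kappa$, it suffices to reach these behaviours
from $U_\kappa$.
\begin{itemize}
\item For an assignment, $U_\kappa=S_{\kappa'}$.
\item For a choice, $U_\kappa$ is the pair of the behaviours of the two next
configurations. These are distinct non-variables, because their control states
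differ. By~($*$), both are successors of $U_\kappa$.
\item For a successful test,
$U_\kappa=g(\overline{m_i},\overline{m_j},S_{\kappa'})$, and the behaviours
$\overline{m_i},\overline{m_j},S_{\kappa'},v_3,\dots,v_k$ are pairwise distinct.
With the second definition of $g$, the claim follows directly from~($*$). With
the first definition, ($*$) shows that
$\pair{\overline{m_i},S_{\kappa'}}$ and $\pair{\overline{m_j},S_{\kappa'}}$ have
their components as successors. In particular they are distinct
non-variables, so by~($*$) both are successors of $U_\kappa$.
\end{itemize}

\emph{Proof of \textup{(2)}.} The case $m=0$ is trivial. For $m\ge1$, apply the
claim along the run given by Lemma~\ref{lem:budget}(2). This shows that
$\overline m\in\Reach(\sem{t_0})$. Hence this set contains the $m+1$ distinct
behaviours $\overline0,\dots,\overline m$.

\emph{Proof of \textup{(1)}.} Let $M$ have finite space $B$. By
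Lemma~\ref{lem:budget}(1), $N$ has finitely many reachable configurations. Let
$Z$ be the finite set consisting of
\begin{itemize}
\item the variables $v_i$ and $w_q$, and the numerals
$\overline0,\dots,\overline{B+1}$;
\item $S_\kappa$ and $U_\kappa$, for all reachable $\kappa$;
\item $\pair{\overline m,S_\kappa}$, for all reachable $\kappa$ and all
$m\le B+1$.
\end{itemize}
Every non-variable element of $Z$ can be written as $h(b_1,\dots,b_k)$ with all
$b_i\in Z$. This is immediate from the definitions, except for $U_\kappa$ when
$\kappa$ is blocked at a test. In that case
$U_\kappa=g(\overline m,\overline m,z)$ for some $m\le B+1$ and some $z\in T$,
and so $U_\kappa=\pair{\overline m,\overline m}$ by~\eqref{eq:blocked}. By~($*$),
$Z$ is closed under successors. It contains $\sem{t_0}$, which is therefore
rational by Lemma~\ref{lem:reach}.
\end{proof}

We can now state and prove the main result.

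\begin{theorem}\label{thm:main}
For every finitary functor $H\colon\Set\to\Set$, the following are equivalent.
\begin{enumerate}
\item $H$ preserves non-empty preimages.
\item Every finitely generated subfunctor of $H$ embeds, on non-empty sets,
into a functor $\Pf(L\times\Pf(-)^k)$ with $L$ and $k$ finite.
\item The rationality problem for $H$ is decidable.
\item There is a computable function $\beta$ such that, whenever an instance of
size $n$ defines a rational behaviour, this behaviour occurs in a coalgebra
with at most $\beta(n)$ states.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Theorem~\ref{thm:embed}. They imply
(3) and (4) by Theorem~\ref{thm:pos} and Lemma~\ref{lem:reach}.

Suppose that (1) fails. The schemes of Proposition~\ref{prop:reduction} all
have the same table, so that proposition reduces boundedness of counter
machines to the rationality problem. Hence (3) fails. If (4) held, then the
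same proposition and Lemma~\ref{lem:reach} would give a computable bound on the
space of bounded counter machines. Hence (4) fails too.
\end{proof}

\section{Instances}\label{sec:inst}

\subsection{Trees Modulo Flat Equations}

Every finitary set functor can be presented by a signature and \emph{flat}
equations, that is, equations with exactly one operation symbol on each side.
Suppose that the two sides of each equation contain the same variables. Then
the support of a flat term is the set of its arguments, so~\eqref{eq:nat}
holds and rationality is decidable. This covers algebraic trees modulo
commutativity, and branching by finite sets or multisets.

In contrast, let $H$ be presented by a binary symbol $f$, a constant $c$ and
the single equation $f(x,x)=c$. Then $f$ has full support and
satisfies~\eqref{eq:C}, so rationality is undecidable.

Preservation of weak pullbacks, which is often assumed in coalgebra, is not
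the dividing line. Consider the subfunctor of $(-)^3$ that consists of the
triples with a repeated entry. It does not preserve weak
pullbacks~\cite{AM89}, but it satisfies~\eqref{eq:nat}.

\subsection{Weighted and Probabilistic Systems}

For a commutative monoid $W$, let $W^{(X)}$ be the set of maps
$\mu\colon X\to W$ with finitely many non-zero values. The functor $W^{(-)}$ acts
on maps by summing over fibres. Its schemes are first-order grammars with
weighted rules, and equality of behaviours is weighted bisimilarity. The
support of $\mu$ is $\{x\mid\mu(x)\ne0\}$. So~\eqref{eq:nat} holds iff $W$ is
\emph{zero-sum-free}, meaning that $a+b=0$ implies $a=b=0$;
compare~\cite{GS01}.

\begin{corollary}
Finiteness up to weighted bisimilarity is decidable for $W$-weighted
first-order grammars iff $W$ is zero-sum-free. In particular, it is decidable
for $\mathbb N$, for $\Q_{\ge0}$ and for tropical weights, and it is undecidable
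for $\mathbb Z$, $\Q$ and $\mathbb Z/2$.
\end{corollary}

The functor $\mathcal D$ of finitely supported probability distributions
satisfies~\eqref{eq:nat}, and so does $\Pf(A\times\mathcal D(-))$ for a set $A$
of actions. Thus rationality is also decidable when nondeterministic and
probabilistic choice are combined.

\subsection{Alternating Systems}

Let $HX$ be the set of positive Boolean formulas over $X$ modulo logical
equivalence. Its coalgebras are the finitely branching monotone neighbourhood
frames. They model games in which only the sets of successors that a player
can enforce are observed. Equality of behaviours is monotone, or alternating,
bisimilarity~\cite{AHKV98,HK04}. The formula $x_1\vee(x_2\wedge x_3)$ depends on
all three variables and satisfies~\eqref{eq:A}.

\begin{corollary}
Finiteness up to alternating bisimilarity is undecidable for first-order
grammars with positive Boolean transitions.
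\end{corollary}

If disjunctive normal forms are kept as sets of sets, without the absorption
law, then the functor is $\Pf\Pf$ and the problem is decidable.

\subsection{Polynomial Automata}\label{sec:poly}

Our last example is not an instance of Theorem~\ref{thm:main}. It shows that
the same obstruction occurs for a locally finite fixpoint over another base
category.

A \emph{polynomial automaton}~\cite{BDSW17} over a finite alphabet $\Gamma$
consists of an initial vector $\vec a\in\Q^d$, a polynomial map
$p_\sigma\colon\Q^d\to\Q^d$ for each $\sigma\in\Gamma$, and an output polynomial
$o$. It defines the series
\[
  \sigma_1\cdots\sigma_n\longmapsto
  o\bigl(p_{\sigma_n}(\cdots p_{\sigma_1}(\vec a)\cdots)\bigr).
\]
Up to reversal of words, these series form the locally finite fixpoint of
$\Q\times(-)^\Gamma$ on commutative $\Q$-algebras, with the pointwise product.
Their equality is decidable~\cite{BDSW17}; see also~\cite{Cle26}. Here
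\emph{rational} and \emph{algebraic} have their usual meaning for series, namely
definable by a weighted automaton and by a weighted context-free grammar,
respectively~\cite{SS78}.

\begin{theorem}
It is undecidable whether the series of a polynomial automaton is rational. It
is also undecidable whether it is algebraic.
\end{theorem}

\begin{proof}
Given a counter machine $M$, let $N$ be as in Lemma~\ref{lem:budget}. The
letters are the edges $(q,q')$ of the control graph of $N$. The automaton has a
coordinate $r_i$ for each register and a coordinate $s_q$ for each control
state. Initially $s_{q_0}=1$ and all other coordinates are zero. The output is
$\sum_q s_q$.

The letter $(q,q')$ performs the following updates simultaneously. It executes
the assignment at $q$, if there is one. It sets
\[
  s_{q'}:=s_q\cdot(1+r_1+\dots+r_n)\cdot\delta,
\]
where $\delta=r_i-r_j$ if $q$ tests $r_i\ne r_j$, and $\delta=1$ otherwise. It
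sets all other state coordinates to zero.

Let $F$ be the resulting series. If a word $u$ does not spell a run of $N$, then
$F(u)=0$. Otherwise $F(u)$ is a product with one factor for each step. That
factor depends only on the configuration before the step, and its absolute
value exceeds the sum of the registers in this configuration.

If $M$ is bounded, then $F$ is computed by a weighted automaton whose states
are the finitely many reachable configurations of $N$. So $F$ is rational, and
hence algebraic.

If $M$ is unbounded, let $u_t$ spell the first $t$ steps of the run in
Lemma~\ref{lem:budget}(3). Then $|F(u_t)|^{1/t}\to\infty$. However, the
coefficients of an algebraic series grow at most exponentially. Indeed, in
Greibach normal form~\cite{SS78}, each leftmost derivation of a word of length
$t\ge1$ is a sequence of $t$ rules from a fixed finite set. So $F$ is not
algebraic, and hence not rational.
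\end{proof}

\section{Conclusions and Future Work}\label{sec:con}

We have determined for which finitary set functors the rational behaviours can
be recognized among the algebraic ones. If the functor preserves non-empty
preimages, the problem reduces to the one for ordinary transition systems. If
it does not, a single operation already makes the problem undecidable.

We have not determined the complexity in the decidable case. For a fixed
finite set of operations our translation runs in polynomial time, so upper
bounds for ordinary first-order grammars transfer. They need not be optimal
for a particular functor.

Our undecidability proof passes parameters unchanged through recursive calls.
In pushdown terms, it uses deterministic silent pops. We do not know whether
the dichotomy persists for pushdown systems without silent moves.

Finally, the same question can be asked for the other locally finite fixpoints
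of~\cite{MPW}. We do not settle what is probably the most prominent case: whether
rationality is decidable for algebraic series over $\Q$ in non-commuting
variables. This case includes the regularity problem for unambiguous
context-free grammars.

\end{document}
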